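\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide,tikz}
\usepackage{hyperref}

\title{Generalized Dyck tilings, one diagonal at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\kD{\mathcal{D}^{(k)}}
\newcommand\kS{\mathfrak{S}^{(k)}}
\newcommand\tiles{\mathrm{tiles}}
\newcommand\UP{\mathrm{UP}}
\newcommand\HT{\mathrm{ht}}
\newcommand\inv{\mathrm{inv}}
\newcommand\eps{\varepsilon}
\newcommand\qint[1]{\left[#1\right]_q}

\begin{document}

\begin{abstract}
Josuat-Verg\`es and Kim proved that the $k$-Dyck tilings with a given
upper path, counted by their number of tiles, have the same generating
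function as an interval of Stirling permutations in the $k$-Bruhat
order, namely a product of $q$-integers. We give a short,
self-contained proof in which no tiling is ever modified. Reading the
diagonals of a tiling from left to right gives a walk, and these walks
are counted by means of the identity $[h+1]_q=1+q[h]_q$. For $k=1$ they
are the walks in the Young--Fibonacci lattice. The same computation
counts symmetric Dyck tilings.
\end{abstract}

\maketitle

\section{Introduction}

Dyck tilings come from the work of Kenyon and Wilson \cite{KW} on double
dimers and from that of Shigechi and Zinn-Justin \cite{SZJ} on
Kazhdan--Lusztig polynomials. Josuat-Verg\`es and Kim \cite{JVK}
extended them to $k$-Dyck tilings, which they related to an order on
Stirling permutations. The purpose of this paper is to give a simpler
proof of their main theorem.

Fix $k\ge1$, and call $ky-x$ the \emph{level} of the point $(x,y)$. An
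\emph{up step} $(0,1)$ raises the level by $k$, and a \emph{down step}
$(1,0)$ lowers it by $1$. A \emph{$k$-Dyck path} of size $n\ge0$ goes
from $(0,0)$ to $(kn,n)$ by such steps and visits no negative level. We
write $\UP(\mu)$ for the set of up steps of a path $\mu$. An up step $u$
starting at level $h$ has \emph{height} $\HT(u)=h+1$.

A \emph{$k$-Dyck tile} is a set of unit cells whose centers are the
vertices of a translated $k$-Dyck path. Let $\lambda$ and $\mu$ be
$k$-Dyck paths of the same size, with $\mu$ weakly above $\lambda$. A
\emph{$k$-Dyck tiling} with lower path $\lambda$ and upper path $\mu$ is
a partition $D$ of the cells between them into $k$-Dyck tiles which is
\emph{cover-inclusive}: each tile, once shifted by $(1,-1)$, lies inside
another tile or entirely below $\lambda$. Let $\tiles(D)$ be the number
of tiles, and let $\kD(*/\mu)$ be the set of $k$-Dyck tilings with upper
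path $\mu$ and any lower path.

The result of Josuat-Verg\`es and Kim \cite[Theorems~3.2 and~4.11]{JVK}
is that
\begin{equation}\label{eq:main}
\sum_{D\in\kD(*/\mu)} q^{\tiles(D)}
=\prod_{u\in\UP(\mu)}\qint{\HT(u)}
=\sum_{\pi\ge\sigma} q^{\inv_k(\pi)-\inv_k(\sigma)},
\end{equation}
where $\qint{h}=1+q+\dots+q^{h-1}$. Here $\sigma$ is the $132$-avoiding
$k$-Stirling permutation corresponding to $\mu$, and $\ge$ is the
$k$-Bruhat order. These notions are recalled in
Section~\ref{sec:stirling}.

For $k=1$, the first equality was conjectured in \cite{KW} and proved by
Kim \cite{Kim} and, independently, by Konvalinka. Their recursion, the
shortest earlier argument that we know, either removes a cell or cuts a
slice out of the tiling and glues the two sides together. The bijections
of Kim, M\'esz\'aros, Panova, and Wilson \cite{KMPW} grow a tiling by
inserting slices. Fayers \cite{Fayers} treated the case $k=q=1$ using
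further bijections between tilings and two bases of a permutation
module.

For general $k$, the proof in \cite{JVK} maps both tilings and
permutations to labeled paths called $k$-Hermite histories. The first
map follows chains of tiles, and is inverted by a double induction that
again cuts and glues. The second rests on a description of how the
inversion diagram changes along an arbitrary cover relation.

Our proof needs neither the cutting and gluing nor this description. In
Section~\ref{sec:walks} we label each cell by its level within its own
tile and read the labels along the diagonals. The definition of a tiling
then becomes a rule for passing from one diagonal to the next, and the
product appears one factor at a time. In Section~\ref{sec:stirling} we
show that the interval $\{\pi:\pi\ge\sigma\}$ is a box in the usual
insertion code, which completes the proof of \eqref{eq:main}.
Section~\ref{sec:sym} contains two by-products for $k=1$. No result from
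the literature is used in the proofs.

Several of the ingredients are known when $k=1$. Our labels are then the
``depths'' of Fayers, who showed that cover-inclusiveness is a local
condition \cite[Theorem~3.1]{Fayers}. Our walks take place in the
Young--Fibonacci lattice of Fomin \cite{Fomin} and Stanley
\cite{Stanley}, with the edge weights of Lam \cite{Lam}, and we count
them by adapting the standard computation for differential posets. To
our knowledge, the correspondence between tilings and these walks is
new. For ordinary permutations, the coordinatewise order on codes is
studied in \cite{BFT,Denoncourt}, and Bruhat intervals described by
Ferrers boards in \cite{Sjostrand}.

\section{\texorpdfstring{$k$-Dyck tilings as walks}{k-Dyck tilings as walks}}
\label{sec:walks}

We first define the walks, then match them with tilings, and finally
count them.

\begin{defn}
A \emph{state} is a nonempty sequence of integers $c=(c_0,\dots,c_s)$
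with $c_0\ge\dots\ge c_s\ge0$. Its \emph{rank} is $|c|=c_0+(k+1)s$. A
\emph{move} $(a,\eps,b)$ produces a new state from $c$ as follows:
\begin{enumerate}
\item delete $a\ge0$ zeros from the end, leaving at least one entry;
\item add the same number $\eps\in\{k,-1\}$ to all remaining entries,
  which must stay nonnegative;
\item append $b\ge0$ zeros.
\end{enumerate}
The move has \emph{weight} $q^b$, and it changes the rank by
$\eps+(k+1)(b-a)$. It is an \emph{up move} if this change is $k$, and a
\emph{down move} if it is $-1$. A \emph{walk of shape $\nu$}, where
$\nu$ is a path, is a succession of up and down moves in the same order
as the up and down steps of $\nu$. Its weight is the product of the
weights of its moves.
\end{defn}

Let $D$ be a tiling by $k$-Dyck tiles of the region between $\lambda$
and $\mu$. For $0\le t\le(k+1)n$, list the lattice points of the
diagonal $x+y=t$ from $\lambda$ to $\mu$ as
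\[
P_{t,0},P_{t,1},\dots,P_{t,s_t},\qquad P_{t,i}=P_{t,0}+(-i,i).
\]
We represent each cell by its northwest corner. The cells of the region
become the points $P_{t,i}$ with $i\ge1$, and each tile becomes a
translated $k$-Dyck path, possibly a single point. These paths, together
with $\lambda$ itself, are the \emph{strands} of $D$. They partition the
set of all points $P_{t,i}$.

The cover-inclusive property says that every strand other than
$\lambda$, shifted by $(1,-1)$, is a subpath of a strand. This is
automatic for a single point, and two steps of strands that share a
point belong to the same strand. So the property is equivalent to the
following one.
\begin{itemize}
\item[(C)] Every step of a strand other than $\lambda$, shifted by
  $(1,-1)$, is a step of a strand.
\end{itemize}

Label each point by its level minus the level of the first point of its
strand. The labels along a strand are nonnegative, and they begin and
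end with $0$. The \emph{$t$th section} of $D$ is the sequence of labels
of $P_{t,0},\dots,P_{t,s_t}$. Figure~\ref{fig:strands} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\draw[gray,dotted] (0,0) grid (6,3);
\draw[gray] (0,0)--(6,3);
\draw[thick,fill=gray!15] (0,1) rectangle (1,2);
\draw[thick,fill=gray!15] (0,2) rectangle (1,3);
\draw[thick,fill=gray!15] (1,1)--(2,1)--(2,2)--(4,2)--(4,3)--(1,3)--cycle;
\draw[very thick] (0,0)--(0,3)--(6,3);
\draw[very thick] (0,1)--(2,1)--(2,2)--(4,2)--(4,3);
\node at (7.2,1.5) {$\mapsto$};
\begin{scope}[xshift=8.8cm]
\draw[gray,dotted] (0,0) grid (6,3);
\draw[very thick] (0,0)--(0,1)--(2,1)--(2,2)--(4,2)--(4,3)--(6,3);
\draw[very thick] (1,2)--(1,3)--(3,3);
\foreach \x/\y/\lab in {0/0/0,0/1/2,1/1/1,2/1/0,2/2/2,3/2/1,4/2/0,4/3/2,
  5/3/1,6/3/0,0/2/0,0/3/0,1/2/0,1/3/2,2/3/1,3/3/0}
 {\fill (\x,\y) circle (2.8pt);
  \node[above left,inner sep=2pt] at (\x,\y) {\small$\lab$};}
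\end{scope}
\end{tikzpicture}
\caption{A $2$-Dyck tiling with three tiles, and its labeled strands.
The sections are $(0)$, $(2)$, $(1,0)$, $(0,0,0)$, $(2,2)$, $(1,1)$,
$(0,0)$, $(2)$, $(1)$, $(0)$.}
\label{fig:strands}
\end{figure}

\begin{prop}\label{prop:walks}
Reading the sections gives a bijection from $\kD(*/\mu)$ to the set of
walks of shape $\mu$ starting at $(0)$. The walk of $D$ has weight
$q^{\tiles(D)}$.
\end{prop}

\begin{proof}
Let $D\in\kD(*/\mu)$. By (C), any step of a strand can be shifted
repeatedly until it becomes a step of $\lambda$. Hence the steps of
strands between the diagonals $t-1$ and $t$ are $P_{t-1,i}\to P_{t,i}$
for $0\le i\le r$, for some $r\ge0$. They are parallel, so they all add
the same $\eps\in\{k,-1\}$ to the label. The other $a=s_{t-1}-r$ points
of diagonal $t-1$ end their strands, and the other $b=s_t-r$ points of
diagonal $t$ begin theirs, so all of these have label $0$. Thus the
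$t$th section comes from the previous one by the move $(a,\eps,b)$.

The $0$th section is $(0)$. The rank of the $t$th section is the level
of $P_{t,0}$ plus $(k+1)s_t$, which is the level of the point
$P_{t,s_t}$ of $\mu$. So the walk has shape $\mu$. Each tile accounts
for exactly one appended zero, so the weight is $q^{\tiles(D)}$.

Conversely, take a walk of shape $\mu$ from $(0)$. It ends at $(0)$, the
only state of rank $0$. The first entries of its states are therefore
the successive levels of a $k$-Dyck path $\lambda$. Write the $t$th
state along diagonal $t$, starting on $\lambda$ and going northwest. By
the formula for the rank, its last entry falls on $\mu$. Join
$P_{t-1,i}$ to $P_{t,i}$ whenever the $t$th move does not delete the
entry $c_i$. This partitions the points between $\lambda$ and $\mu$ into
paths that satisfy (C), one of them being $\lambda$. Along each path the
entry changes as the level does, stays nonnegative, and begins and ends
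with $0$. So these paths are the strands of a $k$-Dyck tiling and the
entries are its labels. The two constructions are mutually inverse.
\end{proof}

To count walks, we attach to each state $c=(c_0,\dots,c_s)$ the
polynomial
\[
e(c)=\prod_{i=1}^{s}\qint{c_0-c_i+(k+1)(i-1)+1}.
\]
It equals $1$ for $c=(0)$, it does not change when a constant is added
to all entries, and appending a zero to $c$ multiplies it by
$\qint{|c|+1}$. Let $e^+(c)$ be the sum of $q^b e(c')$ over all up moves
from $c$, where $q^b$ is the weight of the move and $c'$ is its result.
Define $e^-(c)$ in the same way with down moves.

\begin{lem}\label{lem:step}
Let $c$ be a state of rank $h$. Then $e^-(c)=e(c)$ if $h>0$, and
$e^+(c)=\qint{h+1}e(c)$ for all $h\ge0$.
\end{lem}

\begin{proof}
We prove both formulas by induction on $h$. The only up move from $(0)$
is $(0,k,0)$, which settles the case $h=0$. Let $h>0$.

If the last entry of $c$ is positive, then no zero can be deleted. The
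only down move is $(0,-1,0)$, and so $e^-(c)=e(c)$. Otherwise $c$ is a
state $\bar c$ of rank $h-k-1$ followed by a zero, and $(0,-1,0)$ is not
allowed. The down moves from $c$ then consist exactly in deleting this
zero and making an up move from $\bar c$. Hence
\[
e^-(c)=e^+(\bar c)=\qint{|\bar c|+1}e(\bar c)=e(c).
\]

The only up move that appends no zero is $(0,k,0)$, and it contributes
$e(c)$. The other up moves consist exactly in making a down move, which
leads to rank $h-1$, and appending one more zero. Hence
\[
e^+(c)=e(c)+q\qint{h}e^-(c)=\qint{h+1}e(c).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:product}
For every $k$-Dyck path $\mu$,
\[
\sum_{D\in\kD(*/\mu)} q^{\tiles(D)}=\prod_{u\in\UP(\mu)}\qint{\HT(u)}.
\]
\end{thm}

\begin{proof}
Let $\nu$ be a final segment of $\mu$, and let $c$ be a state whose rank
is the level at which $\nu$ starts. We claim that the walks of shape
$\nu$ from $c$ have total weight
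\begin{equation}\label{eq:tail}
e(c)\prod_{u\in\UP(\nu)}\qint{\HT(u)}.
\end{equation}
If $\nu$ has no steps, then $c=(0)$ and the claim holds. Otherwise it
follows by induction on the length of $\nu$, by summing over the first
move with Lemma~\ref{lem:step}. Now take $\nu=\mu$ and $c=(0)$, and
apply Proposition~\ref{prop:walks}.
\end{proof}

\section{\texorpdfstring{Intervals in the $k$-Bruhat order}{Intervals in the k-Bruhat order}}
\label{sec:stirling}

Stirling permutations are due to Gessel and Stanley \cite{GS}. We use
the conventions of \cite{JVK}.

\begin{defn}
The set $\kS_n$ of \emph{$k$-Stirling permutations} consists of the
words with $k$ copies of each of $1,\dots,n$ in which no letter greater
than $i$ stands between two copies of $i$. A \emph{$k$-inversion} of
$\pi\in\kS_n$ is a pair $(i,j)$ such that $\pi_j>i$ and position $j$
precedes the first $i$. Their number is $\inv_k(\pi)$.

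For $\tau,\tau'\in\kS_n$, write $\tau\lessdot\tau'$ if there are
positions $a_1<\dots<a_{k+1}$ such that
\begin{enumerate}
\item $\tau_{a_1}=\dots=\tau_{a_k}<\tau_{a_{k+1}}$,
\item no position $p$ with $a_k<p<a_{k+1}$ has
  $\tau_{a_1}\le\tau_p\le\tau_{a_{k+1}}$, and
\item swapping the letters in positions $a_1$ and $a_{k+1}$ turns $\tau$
  into $\tau'$.
\end{enumerate}
The \emph{$k$-Bruhat order} $\le$ is the reflexive and transitive
closure of $\lessdot$.
\end{defn}

Let $x_i(\pi)$ be the number of $k$-inversions of the form $(i,j)$, and
call $(x_1(\pi),\dots,x_n(\pi))$ the \emph{code} of $\pi$. The Stirling
condition says that, for each $i$, the copies of $i$ are adjacent in the
subword of letters $\ge i$. So the elements of $\kS_n$ are the words
built by inserting the blocks $n^k,\dots,2^k,1^k$ in turn at arbitrary
places, and the block $i^k$ goes after $x_i(\pi)$ of the $k(n-i)$
letters already present. The code is therefore a bijection from $\kS_n$
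to the set of integer sequences with $0\le x_i\le k(n-i)$, and its sum
is $\inv_k(\pi)$.

Suppose that $\sigma\in\kS_n$ is \emph{$132$-avoiding}, that is, there
are no positions $p<r<s$ with $\sigma_p<\sigma_s<\sigma_r$. Put
$m_i=x_i(\sigma)$. Before the first $i$, the letters greater than $i$
must precede those less than $i$, so they are the first $m_i$ letters of
$\sigma$. They also exceed $i-1$, whence $m_{i-1}\ge m_i$ for $i>1$.
Thus the $k$-inversions of $\sigma$ form a Ferrers diagram with rows
$m_1\ge\dots\ge m_n$. Place it in the top left corner of the rectangle
$[0,kn]\times[0,n]$. Its boundary is the path $\alpha(\sigma)$ from
$(0,0)$ to $(kn,n)$ whose up steps start at the points $(m_i,n-i)$. This
is the $k$-Dyck path \emph{corresponding to $\sigma$}, and its up steps
have heights $k(n-i)-m_i+1$.

The next proposition is a form of \cite[Propositions~4.9 and~4.10]{JVK}.
Proving the three implications in a cycle lets us examine only the
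covers that change one entry of the code.

\begin{prop}\label{prop:box}
Let $\sigma\in\kS_n$ be $132$-avoiding, with code $(m_1,\dots,m_n)$. For
$\pi\in\kS_n$, the following are equivalent:
\begin{itemize}
\item[(a)] $\pi\ge\sigma$;
\item[(b)] for every $i$, the first $m_i$ letters of $\pi$ are greater
  than $i$;
\item[(c)] for every $i$, we have $x_i(\pi)\ge m_i$.
\end{itemize}
\end{prop}

\begin{proof}
We have seen that $\sigma$ satisfies (b). Going up by a cover either
preserves the multiset of letters of a prefix or replaces one of them by
a larger letter. So (a) implies (b). By the definition of $x_i$, (b)
implies (c).

To get (a) from (c), it is enough to show that adding $1$ to one entry
of the code gives a cover. Let $\tau\in\kS_n$ with $x_i(\tau)<k(n-i)$.
In the subword of letters $\ge i$, the block $i^k$ is followed by a
letter $j>i$. Let $\tau'$ be obtained from $\tau$ by swapping this
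letter with the first $i$. This changes $i^kj$ into $ji^k$ in the
subword and leaves all smaller letters in place. So $\tau'$ is built by
the same insertions as $\tau$, except that $x_i$ is larger by $1$. In
$\tau$, only letters less than $i$ separate the last $i$ from the chosen
$j$. Hence $\tau\lessdot\tau'$.
\end{proof}

We can now finish the proof of \eqref{eq:main}.

\begin{thm}\label{thm:main}
Let $\sigma\in\kS_n$ be $132$-avoiding and let $\mu=\alpha(\sigma)$.
Then
\[
\sum_{D\in\kD(*/\mu)} q^{\tiles(D)}
=\sum_{\pi\ge\sigma} q^{\inv_k(\pi)-\inv_k(\sigma)}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:box}, the codes of the permutations
$\pi\ge\sigma$ are the sequences with $m_i\le x_i\le k(n-i)$. So the
right hand side is
\[
\prod_{i=1}^n\qint{k(n-i)-m_i+1}=\prod_{u\in\UP(\mu)}\qint{\HT(u)},
\]
and Theorem~\ref{thm:product} applies.
\end{proof}

\begin{remark}
Every $k$-Dyck path occurs in Theorem~\ref{thm:main}, because every
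weakly decreasing code $(m_1,\dots,m_n)$ gives a $132$-avoiding word.
Indeed, by descending induction on $i$, once $i^k$ has been inserted the
letters after the first $m_i$ are weakly increasing. The new letters are
the smallest so far, so they create no pattern $132$.
\end{remark}

\begin{remark}
The proof also gives a bijection. Interpret each factor $\qint{h}$ as
the set $\{0,\dots,h-1\}$, where $j$ has weight $q^j$. The proofs of
Lemma~\ref{lem:step} and Theorem~\ref{thm:product} use only disjoint
unions, Cartesian products, and the splitting of $\{0,\dots,h\}$ into
$\{0\}$ and $1+\{0,\dots,h-1\}$. They therefore define, recursively, a
weight-preserving bijection from $\kD(*/\mu)$ to
$\prod_{u\in\UP(\mu)}\{0,\dots,\HT(u)-1\}$. Adding the resulting numbers
to the code of $\sigma$, row by row, gives a bijection $D\mapsto\pi$
onto $\{\pi:\pi\ge\sigma\}$ with
$\tiles(D)=\inv_k(\pi)-\inv_k(\sigma)$.
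\end{remark}

\section{The Young--Fibonacci lattice and symmetric Dyck tilings}
\label{sec:sym}

In this section $k=1$. The \emph{Young--Fibonacci lattice}
\cite{Fomin,Stanley} is the set of words in the letters $1$ and $2$,
ranked by the sum of the letters, in which $1w$ covers only $w$, and
$2w$ covers exactly the words that cover $w$.

\begin{cor}
Dyck tilings with upper path $\mu$ are in bijection with the walks in
the Hasse diagram of the Young--Fibonacci lattice that start at the
empty word and go up and down as $\mu$ does.
\end{cor}

\begin{proof}
The map
$(c_0,\dots,c_s)\mapsto 1^{c_s}\,2\,1^{c_{s-1}-c_s}\,2\cdots2\,1^{c_0-c_1}$
is a rank-preserving bijection from states to words. Adding $1$ to all
entries prepends a $1$, and appending a zero prepends a $2$. The move
$(a,\eps,b)$ is undone by $(b,-\eps,a)$, so the up moves are the
reversed down moves. The description of the down moves in the proof of
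Lemma~\ref{lem:step} is now the definition of the cover relations, and
Proposition~\ref{prop:walks} gives the result.
\end{proof}

A Dyck path or tiling of size $n$ is \emph{symmetric} if the reflection
in the line $x+y=n$ preserves it. For a symmetric tiling $D$, let
$\tiles_0(D)$ count the tiles with a cell centered on this line, and let
$\tiles_+(D)$ count the mirror pairs formed by the other tiles. Reading
only half of the diagonals, we recover \cite[Corollary~7.2]{JVK}.

\begin{cor}
Let $\mu$ be a symmetric Dyck path whose second half $\nu$ starts at
level $m$. Then
\[
\sum_{D} q^{\tiles_+(D)+\tiles_0(D)}z^{\tiles_0(D)}
=f_m\prod_{u\in\UP(\nu)}\qint{\HT(u)},
\]
where $D$ runs over the symmetric Dyck tilings with upper path $\mu$,
and where $f_0=f_1=1$ and $f_m=f_{m-1}+qz\qint{m-1}f_{m-2}$ for $m\ge2$.
\end{cor}

\begin{proof}
The reflection preserves levels, northwest corners, and labels, so
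reflecting a tiling reverses its walk. A symmetric tiling is therefore
given by its middle section $c=(c_0,\dots,c_s)$, which is any state of
rank $m$, and any walk of shape $\nu$ from $c$. Here $s=\tiles_0(D)$,
and the walk has weight $q^{\tiles_+(D)}$. By \eqref{eq:tail}, the
formula holds with $f_m=\sum_{|c|=m}(qz)^s e(c)$. These sums satisfy
$f_0=f_1=1$. A state of rank $m\ge2$ arises in exactly one way, either
by adding $1$ to all entries of a state of rank $m-1$ or by appending a
zero to a state of rank $m-2$. This gives the recurrence.
\end{proof}

In \cite{JVK} the product runs over the up steps that are matched with a
down step within the first half of $\mu$. Reflecting these down steps
gives the up steps of $\nu$, with the same heights, so the two products
agree.

\end{document}
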